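# The meridional rank conjecture for almost all tunnel number one knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappell and Shaneson asked whether the bridge number of a knot equals the least number of meridians that generate its group. We prove this for almost all tunnel number one knots. Among the tunnels produced by any fixed number of Cho–McCullough cablings with slopes of height at most N, the proportion of possible exceptions is O(N^{−c}). The proof lifts Cho and McCullough's Fibonacci recursion for bridge numbers to a recursion for orthogonal representations.

## 1. Introduction

Let b(K) be the bridge number of a knot K ⊂ S³. Its *meridional rank* mr(K) is the least number of meridians that generate the knot group. Always mr(K) ≤ b(K). The meridional rank conjecture [Ki, Problem 1.11] asserts equality.

**Previous results.** The conjecture is open. The known cases include:

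- knots with b ≤ 3 (Boileau–Zimmermann [BZim]);
- Montesinos knots [BZie], torus knots [RZ], and knots whose exterior is a graph manifold [BDJW];
- certain braid satellites [CH, BDJW];
- families with suitable Coxeter quotients [BBK, BKP];
- most recently, iterated untwisted Whitehead doubles of two-bridge knots (Gao–Gu–Li–Wang [GGLW], who also survey the subject).

For large bridge number, these results use special structure in the knot exterior or in a diagram. Tunnel number one knots are a natural next test. Their bridge numbers are unbounded, but their groups have rank two, so ordinary rank gives no information.

**The cabling tree.** Cho and McCullough [CM1] showed that every tunnel τ of a tunnel number one knot K_τ arises from the trivial tunnel by a unique sequence of cablings. A sequence of n cablings is specified by a binary word, which we call its *type*, and by slopes q₁/p₁, …, q_n/p_n. Here p_i ≥ 1, q_i is odd and prime to p_i, and p₁ < q₁.

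Each nontrivial tunnel τ has two parents λ and ρ, its principal pair. Define

f(trivial tunnel) = 1,  f(τ) = f(λ) + f(ρ).

The number f(τ) depends only on the type. It lies between n+1 and the (n+2)nd Fibonacci number. The key idea of [CM2] is that bridge number is governed by this recursion. We use the inequality b(K_τ) ≤ b(K_λ) + b(K_ρ), which follows from [CM3, Theorem 5.1] (for n = 1 it reads 2 ≤ 1+1). It gives

**(1)**  mr(K_τ) ≤ b(K_τ) ≤ f(τ).

**New results.**

**Theorem A.** *For every n there are c, C > 0 with the following property. Fix any type with n cablings. Among the tunnels τ of this type with all p_i, |q_i| ≤ N, the proportion satisfying*

**(2)**  mr(K_τ) = b(K_τ) = f(τ)

*is at least 1 − CN^{−c}.*

**Theorem B.** *There is a set 𝒢 of tunnels, all satisfying (2), that contains the trivial tunnel and has the following property. For each tunnel in 𝒢 and each choice of the parent to be retained, there are r ∈ ℚ and D > 0 such that every cabling of slope q/p with |q − rp| > D again lies in 𝒢.*

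For n ≤ 2 the conjecture is known, since b ≤ 3. To my knowledge both theorems are new for every n ≥ 3. They cover every type, hence every depth, including the (1,1)-knots. Theorem A also determines the generic bridge number, for which [CM3] gives a list of possible values.

I do not prove the conjecture for every tunnel number one knot. Formula (2) itself must have exceptions: two-bridge knots have tunnels with n ≥ 2, whose later slopes have the form ±2 + 1/k [CM1].

**Method.** We construct an irreducible representation V_τ of dimension f(τ) in which meridians act as reflections. Such a representation bounds mr from below, as in Cornwell's work [Co]. To obtain it, we deform V_λ ⊕ V_ρ until τ acts trivially. Deformations of direct sums of knot group representations were studied in [HP], and our smoothness argument follows [HPS].

There are two new ingredients. First, the cohomological condition that permits the deformation is inherited along the tree (§3). This gives Theorem B, with D depending on the earlier slopes. Second, the construction can be made with bounds polynomial in the sums of the partial quotients of the slopes (§§5–6). These sums are typically tiny compared with the heights, which gives Theorem A.

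## 2. Cablings and reflection modules

Let H ⊂ S³ be the standard genus two handlebody, and let F be the fundamental group of its exterior. We use the same letter for a disk in H and for its boundary in F. A nonseparating disk τ is a tunnel of the core K_τ of H cut along τ. The group of K_τ is F/⟨⟨τ⟩⟩.

Two disjoint, nonparallel, nonseparating disks λ, ρ cut ∂H into a four-holed sphere Σ. The curve ρ is a meridian of K_λ, and vice versa. Each essential nonperipheral simple closed curve in Σ bounds a disk in H, called a *slope disk*. A *triple* (λ,ρ;σ) is such a pair together with a nonseparating slope disk σ.

Slope disks correspond to primitive vectors ±(p,q) ∈ ℤ². The disk σ is (0,1). The vector (1,0) is the separating disk that meets σ in one arc and whose complementary solid tori have cores with linking number zero. The nonseparating slope disks are those with q odd.

A cabling chooses a nonseparating slope disk τ ≠ σ, whose parents are λ and ρ. One then continues from (τ,λ;ρ) or from (τ,ρ;λ), and the type records these choices. The initial triple is dual to a planar θ-curve. All of this is from [CM1]; see also [CM2, §§1–3].

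**The boundary group.** Put Γ = F/⟨⟨λ²,ρ²⟩⟩. It receives a homomorphism from

Δ = ⟨g₁,g₂,g₃,g₄ | g_i², g₁g₂g₃g₄⟩.

Here the g_i are boundary loops of Σ, with g₁, g₂ parallel to λ and g₃, g₄ parallel to ρ. The even words form a lattice Λ ≅ ℤ², on which each g_i acts by −1. A slope disk represents its vector ±(p,q) in Λ.

For a character χ of Λ, let U_χ be the induced two-dimensional orthogonal representation of Δ. Each g_i acts on it as a reflection, and v ∈ Λ acts with eigenvalues χ(v)^{±1}.

Let s_λ be the character of Δ that is −1 on g₁, g₂ and 1 on g₃, g₄. Define s_ρ symmetrically, and put ε = s_λs_ρ. For χ₀(p,q) = (−1)^q we have U_{χ₀} = s_λ ⊕ s_ρ. Cohomology of Δ is the invariant part of cohomology of Λ, so

**(3)**  H¹(Δ;A) = 0 for A = 1, s_λ, s_ρ, and H¹(Δ;ε) = Hom(Λ,ℂ).

Our cocycles satisfy u(xy) = u(x) + x·u(y), and δa(x) = xa − a. If elements w_i act trivially on A, then the cocycles of F/⟨⟨w_i⟩⟩ are the cocycles of F that vanish on the w_i.

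**Definition.** A *reflection module* for λ is a real or complex orthogonal representation V of the group of K_λ, with no nonzero fixed vector, in which meridians act as reflections. It is *rigid* if H¹(Γ;V⊗V) = 0.

Since λ acts trivially, u(λ²) = 2u(λ). So rigidity concerns only the knot group modulo squares of meridians, and does not depend on ρ.

**Lemma 2.1.** *A reflection module V for λ is absolutely irreducible, and mr(K_λ) ≥ dim V.*

*Proof.* A nonzero submodule is moved by some meridian m, so it contains the line (m−1)V. By conjugacy it contains all such lines. Their span is the orthogonal complement of the fixed space, which is all of V. For the inequality, k reflections fix a subspace of codimension at most k. ∎

If V_λ and V_ρ are reflection modules for λ and ρ, then

V_λ|Δ = s_ρ ⊕ (trivial),  V_ρ|Δ = s_λ ⊕ (trivial).

Thus (V_λ⊗V_ρ)|Δ is one line ε plus copies of 1, s_λ and s_ρ. The element σ² acts trivially on it. By (3), every cocycle u: Δ → V_λ⊗V_ρ has u(σ²) in the line ε.

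## 3. The inductive step

Call (λ,ρ;σ) *good* if there are rigid reflection modules V_λ, V_ρ, of dimensions f(λ), f(ρ), such that

**(4)**  H¹(F/⟨⟨λ²,ρ²,σ²⟩⟩; V_λ⊗V_ρ) = 0.

The initial triple is good. Take the one-dimensional sign modules. They are rigid because Γ is infinite dihedral, and the group in (4) is finite.

By (1) and Lemma 2.1, the first two disks of a good triple in a cabling sequence satisfy (2).

Fix a good triple. Put V₀ = V_λ ⊕ V_ρ, G = O(V₀) and 𝔤 = so(V₀). Write V₀|Δ = U_{χ₀} ⊕ Z, with Z trivial.

**Lemma 3.1.**

(a) *H¹(Γ;V_λ⊗V_ρ) is one-dimensional. A generator restricts to a form ζ ∈ H¹(Δ;ε) with ζ(σ) ≠ 0.*

(b) *For W = V₀, V_λ, V_ρ, we have dim Z¹(Γ;V₀⊗W) = dim(V₀⊗W).*

(c) *Hom(Δ,G) is smooth at V₀|Δ, and Ψ(χ,g) = g(U_χ⊕Z)g⁻¹ is a submersion to it at (χ₀,1).*

(d) *Hom(Γ,G) is smooth at V₀, with tangent space Z¹(Γ;𝔤).*

*Proof.* Attach 2-handles along λ and ρ to the exterior of H, and give their cocores cone angle π. This is an orbifold O with group Γ. Its boundary is a Euclidean orbifold with group Δ.

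The double cover of the underlying ball, branched over the two cocores, is a manifold covering O, and the deck involution preserves orientation. Cohomology of O is the invariant part of cohomology of this manifold, so it satisfies Poincaré–Lefschetz duality. Also H¹(Γ;A) = H¹(O;A), and H²(Γ;A) injects into H²(O;A). For an orthogonal module A, the two maps in the exact sequence

**(5)**  H¹(O;A) → H¹(∂O;A) → H²(O,∂O;A)

are dual to each other.

(a) By (4), the map [u] ↦ u(σ²) is injective. Its image lies in a line. By (5), the image of restriction is half of the two-dimensional space H¹(Δ;V_λ⊗V_ρ). This proves (a).

(b) The modules V_λ and V_ρ are irreducible, and they are not isomorphic because λ acts trivially on only one. So Z¹(Γ;V_λ⊗V_λ) has dimension f(λ)² − 1, and similarly for ρ. By (a), Z¹(Γ;V_λ⊗V_ρ) has dimension f(λ)f(ρ) + 1. Add these dimensions.

(c) By (3), H¹(Δ;𝔤) = H¹(Δ;ε), and these classes come from varying χ. Varying g gives the coboundaries. So dΨ maps onto the Zariski tangent space Z¹(Δ;𝔤), which implies both claims.

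(d) We have 𝔤 = so(V_λ) ⊕ so(V_ρ) ⊕ (V_λ⊗V_ρ). By rigidity and (a), the first map in (5) is injective for A = 𝔤. Hence the second is onto, and so H²(Γ;𝔤) → H²(Δ;𝔤) is injective.

The obstructions to extending an infinitesimal deformation to higher order lie in H²(Γ;𝔤) and are natural under group homomorphisms. By (c) they vanish on Δ. Therefore they vanish. ∎

**Lemma 3.2 (inheritance).** *Let τ be a nonseparating slope disk, and let V ∈ Hom(Γ,G) satisfy:*

(i) *V has no nonzero fixed vector, and V|Δ ≅ U_χ ⊕ Z with χ(τ) = 1;*

(ii) *dim Z¹(Γ;V⊗W) ≤ dim(V⊗W) for W = V, V_λ, V_ρ;*

(iii) *some z ∈ Z¹(Γ;V⊗V) has z(τ) ≠ 0.*

*Then equality holds in (ii), the class of z spans H¹(Γ;V⊗V), and*

H¹(Γ;V⊗V_λ) = H¹(Γ;V⊗V_ρ) = 0.

*The triples (τ,λ;ρ) and (τ,ρ;λ) are good, with V_τ = V.*

*Proof.* By (i), V is a reflection module for τ of dimension f(λ) + f(ρ). It is therefore irreducible.

The coboundaries for V⊗V have dimension dim(V⊗V) − 1 and vanish on τ. By (ii) and (iii), they span the cocycles together with z. Hence every cocycle vanishing on τ is a coboundary, so V is rigid.

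The module V⊗V_λ has no invariants, since its factors are irreducible of different dimensions. Its coboundaries thus have dimension dim(V⊗V_λ). By (ii), H¹(Γ;V⊗V_λ) = 0. The group F/⟨⟨τ²,λ²,ρ²⟩⟩ is a quotient of Γ, so (4) holds for (τ,λ;ρ). The other triple is symmetric. ∎

## 4. Proof of Theorem B

Let 𝒢 consist of the trivial tunnel and the tunnels whose two outgoing triples are good. Fix a good triple (λ,ρ;σ).

By Lemma 3.1, the variety

{(V,χ,g) : V ∈ Hom(Γ,G), V|Δ = Ψ(χ,g)}

is smooth at (V₀,χ₀,1), and the function χ(σ) has nonzero differential there. Choose an irreducible curve through this point on which χ(σ) is nonconstant.

Condition (ii) of Lemma 3.2 and the absence of fixed vectors are Zariski open conditions, and they hold at V₀. So they hold on a smooth dense open subset Y of the curve. Let its smooth completion have genus γ and e added points.

The functions x = χ(1,0) and y = χ(0,1) are units on Y, and y is nonconstant. Choose a point of the completion where y has order β > 0. Let α be the order of x there, and put r = −α/β. For τ = (p,q), the function w = χ(τ) = x^p y^q has degree at least

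|αp + βq| ≥ |q − rp|.

Suppose |q − rp| > 4γ + 3e. The form dw/w has at most e poles, all simple, so it has at most 2γ + e zeros. A zero of w − 1 of order k ≥ 2 is a zero of dw/w of order k − 1 ≥ k/2. Hence the multiple zeros of w − 1 account for at most 4γ + 2e of its degree. It follows that w − 1 has a simple zero in Y.

At that point χ(τ) = 1, and the cocycle tangent to Y is nonzero on τ. Lemma 3.2 applies, so we may take D = 4γ + 3e. ∎

## 5. Two lemmas on the Euclidean algorithm

Let τ ∈ ℤ² be primitive with nonzero coordinates. Let (a₀,b₀) be the standard basis, with signs changed so that τ has positive coordinates. Repeatedly replace one basis vector by the sum of the two, keeping τ in their nonnegative cone. Stop when τ is a basis vector.

This gives bases (a_j,b_j) for 0 ≤ j ≤ k. The number k = k(τ) is the sum of the partial quotients of |q/p|.

Let |v|_j be the ℓ¹ norm in the j-th basis, and write |v| = |v|₀. Then |τ|_j is nonincreasing in j. By induction, the ratio |a_j|/|b_j| lies between 1/(k+1) and k+1.

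**Lemma 5.1.** *Let u₀, …, u_k be real linear forms. Suppose that |u_k(τ)| ≤ 1, and that u_{j+1} − u_j has absolute value at most 1 on a_j and b_j. Then*

|u₀(τ)| ≤ (k+1)|τ|.

*If also |u₀(a₀)|, |u₀(b₀)| ≤ 1, then |u_j(a_j)|, |u_j(b_j)| ≤ 2(k+2)² for all j.*

*Proof.* Summing backwards from k gives |u_j(τ)| ≤ (k+1)|τ|_j. This proves the first claim.

Put w = a₀ − b₀. By induction w = |b_j|a_j − |a_j|b_j, so |w|_j is increasing. Under the extra hypothesis, summing forwards gives |u_j(w)| ≤ (k+1)|w|_j.

In the j-th basis write τ/|τ|_j = (x,y) and w/|w|_j = (β,−α). Then x, y ≥ 0, x + y = 1, and α, β ≥ 1/(k+2). The determinant of these two vectors has absolute value xα + yβ ≥ 1/(k+2). Cramer's rule finishes the proof. ∎

**Lemma 5.2.** *Let 0 < θ, t₀ ≤ 1 and Q = 100(k+1)/(θ²t₀), and suppose |τ| ≥ 2Q². Let ξ_t, for 0 ≤ t ≤ t₀, be a C¹ path of real linear forms with*

|ξ′_t(v)| ≤ |v| for all v, and |ξ′_t(τ)| ≥ θ|τ|.

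*Then there is t with ξ_t(τ) ∈ ℤ such that, for every j, one of 2ξ_t(a_j) and 2ξ_t(b_j) has distance at least 1/(4Q²(k+1)) from ℤ.*

*Proof.* The set T = {t : ξ_t(τ) ∈ ℤ} has at least θt₀|τ| − 1 points, spaced at least 1/|τ| apart.

Let v_j be the longer of a_j and b_j. Its length grows from 1 to |τ|, at most doubling at each step. Call j *middle* if Q ≤ |v_j| ≤ |τ|/Q. Middle indices exist because |τ| ≥ 2Q².

The vector τ/|τ| lies between a_j/|a_j| and b_j/|b_j|, which are at distance 2/(|a_j||b_j|). Hence, for middle j,

θ|v_j|/2 ≤ |ξ′_t(v_j)| ≤ |v_j|.

So 2ξ_t(v_j) is within 1/Q of ℤ on at most 4|v_j| intervals, each of length at most 2/(Qθ|v_j|). Each interval contains at most 3|τ|/(Qθ|v_j|) points of T. Over all middle j, this excludes at most 12(k+1)|τ|/(Qθ) < #T points. Choose t ∈ T that is not excluded.

It now suffices to find, for each j, a middle l with |v_l|_j ≤ 4Q(k+1).

- If j is middle, take l = j.
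- If j precedes the middle indices, let l be the first one. Then |v_l|_j ≤ |v_l| ≤ 2Q.
- If j follows them, let l be the last one. Then |a_l|, |b_l| ≥ |τ|/(2Q(k+1)). So a_j and b_j have nonnegative coordinates at most 2Q(k+1) in the l-th basis. The inverse matrix has the same entries up to sign and position. ∎

## 6. The inductive step with polynomial bounds

Fix n and a parameter L ≥ 2. We consider only the first n cablings, so all modules have bounded dimension. Modules are now real, with positive definite invariant forms.

### Presentations

Let (λ\*,ρ\*;σ\*) be the initial triple, and choose a base point in its four-holed sphere Σ\*. Write

π₁(∂H) = ⟨g₁,…,g₄,h₁,h₂ | g₁g₂g₃g₄, h₁g₁h₁⁻¹g₂, h₂g₃h₂⁻¹g₄⟩,

with σ\* = g₂g₃. A based, orientation-preserving homeomorphism φ of H carries these six elements to generators of F, which we call a *layer*. It also determines a triple, and a basis φ(g₁g₂), φ(g₂g₃) of that triple's lattice Λ.

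The half twist about the separating disk g₁g₂ and the Dehn twist about σ\* preserve λ\*, ρ\* and Σ\*. Up to sign and inversion, they act on Λ by

(p,q) ↦ (p+q,q) and (p,q) ↦ (p,q+2p).

These matrices generate the congruence subgroup Γ₀(2), which has finite index in GL₂(ℤ).

Let τ = (p,q), with q odd and p ≠ 0. Each basis (a_j,b_j) of §5 differs from the columns of some A_j ∈ Γ₀(2) by a bounded change of basis. We may take A₀ = 1. We may also take the second column of A_k to be τ, after adding τ to the other column if parity requires it. The matrices A_j⁻¹A_{j+1} then lie in a finite set independent of τ.

Fix homeomorphisms preserving λ\*, ρ\* and Σ\* that realize this finite set up to sign, and call them *twisting steps*. Also fix based homeomorphisms realizing the permutations of the initial three disks, and call them *permuting steps*. A *chain* is a sequence φ₀ = id, φ₁, …, in which each φ_j⁻¹φ_{j+1} is a step.

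A chain gives a presentation ⟨X | R⟩ of F. The generators are all its layers. The relators are:

- a fixed set presenting F on the first layer;
- the surface relators in each layer;
- fixed words expressing each layer in terms of each adjacent one.

All relators have bounded length. Across a twisting step, each g_i is a word in the g's of the adjacent layer. Each h_i has the form w h_i^{±1} w′, with w and w′ words in those g's.

For an F-module A, an element u ∈ A^X extends to a cocycle on the free group on X. Let |u| be its maximum norm on X, and let [u] be its distance from the coboundaries. Define its *defect*

def(u; w₁,…,w_s) = max {|u(w)| : w ∈ R ∪ {w₁,…,w_s}}.

If w acts trivially, then |u(xwx⁻¹)| = |u(w)|. So a relation that is a product of m conjugates of relators is satisfied by u up to m times the defect. We use this throughout. In particular, for a Γ-module, max_i |u(g_i²)| changes by O(def(u)) across a twisting step.

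**Definition.** A triple (λ,ρ;σ) is *M-controlled* if it is the last triple of a chain of length at most M, and there are reflection modules V_λ, V_ρ of dimensions f(λ), f(ρ) such that:

- **(C0)** |a| ≤ M|δa| for a in V_λ or V_ρ;
- **(C1)** [u] ≤ M·def(u; λ², ρ²) for A = V_λ⊗V_λ and A = V_ρ⊗V_ρ;
- **(C2)** [u] ≤ M·def(u; λ², ρ², σ²) for A = V_λ⊗V_ρ.

Here λ, ρ, σ are the words g₁, g₃, g₂g₃ in the last layer.

A controlled triple is good. By linear algebra, the initial triple is M-controlled for some absolute constant M.

**Proposition 6.1.** *For every C there is C′, depending only on C and n, with the following property. Let (λ,ρ;σ) be L^C-controlled, and let ζ be as in Lemma 3.1. Suppose a nonseparating slope disk τ satisfies, in the basis of the last layer,*

k(τ) ≤ L^C,  angle(τ, ker ζ) ≥ L^{−C},  |τ| ≥ L^{C′}.

*Then (τ,λ;ρ) and (τ,ρ;λ) are L^{C′}-controlled, by chains with one more permuting step.*

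*Proof.* The letter P denotes a power of L whose exponent depends only on C and n. It may change from line to line. Over the layers we only add errors, so no exponent depends on the number of layers.

**Step 1: a spectral gap.** For a Γ-module A, let D_A send u ∈ A^X to its values on R ∪ {λ², ρ²}. Its kernel is Z¹(Γ;A). We claim that for A = V₀⊗V₀ and its summands, the nonzero singular values of D_A are at least 1/P.

For the two diagonal summands this is (C1). For V_λ⊗V_ρ, Lemma 3.1(a) and (C2) give a cocycle z with |z(σ²)| = 1 and |z| ≤ P.

Suppose def(u; λ², ρ²) ≤ 1. On the last layer, u satisfies the relations of Δ up to O(1), with coefficients in one of finitely many modules. So u(σ²) is within O(1) of the line ε. Subtracting a multiple of z makes u(σ²) = O(1), and then (C2) proves the claim.

**Step 2: a path of representations.** Write the representations near V₀ as x ↦ exp(u_x)V₀(x), with u ∈ 𝔤^X. The relations of Γ form an analytic system Φ(u) = 0. Its differential at 0 is D_𝔤, and its derivatives up to order three are at most P on the unit ball.

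Project this system orthogonally to the image of D_𝔤. By Step 1 and the implicit function theorem, the solutions of the projected system near 0 form an analytic graph over a ball of radius 1/P in Z¹(Γ;𝔤). The first two derivatives of the graph are at most P.

By Lemma 3.1(d), the solutions of the full system form, near 0, a manifold of the same dimension. So Φ vanishes on an open part of the graph. By analyticity it vanishes on the whole graph.

Restrict to the direction z. We obtain a path V_t ∈ Hom(Γ,G), for 0 ≤ t ≤ 1/P, whose first two derivatives on X are at most P. Let z_t be its tangent cocycle. A fixed local section of the submersion Ψ gives

V_t|Δ ≅ U_{χ_t} ⊕ Z,  χ_t = exp(2πiξ_t),  |ξ′_t|, |ξ″_t| ≤ P.

The form ξ′₀ is a multiple of ζ. Since |z(σ²)| = 1, the number |ξ′₀(σ)| is bounded below by a positive constant.

After shortening the interval to some t₀ ≥ 1/P, the following hold throughout it:

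- |ξ′_t(τ)| ≥ |τ|/P, by the angle hypothesis;
- |a| ≤ P|δa| for a ∈ V_t, by (C0);
- for A = V_t⊗V_t, V_t⊗V_λ and V_t⊗V_ρ, at most dim A singular values of D_A (zeros included) are below 1/P.

The last property follows from Step 1 and Lemma 3.1(b), because D_A changes by at most Pt in norm.

**Step 3: choice of V_τ.** Rescale t and apply Lemma 5.2. This is allowed if C′ is large enough. Fix the resulting t, and write V = V_t and χ = χ_t. Then χ(τ) = 1, and z_t(τ) ≠ 0 because ξ′_t(τ) ≠ 0.

Lemma 3.2 now identifies the kernels of the maps D_A, each of dimension dim A. Together with Step 2 and (C1), this shows that if def(u; λ², ρ²) ≤ P, then on X

**(6)**  u = δa + c z_t + O(P) for A = V⊗V,

**(7)**  u = δa + O(P) for A = V⊗V_λ and A = V_λ⊗V_λ.

By symmetry we treat only the triple (τ,λ;ρ). Extend the chain by the k = k(τ) twisting steps described above, and then by one permuting step. Let X′ be the new generating set. Renumber the layers so that the old last layer is layer 0. Then τ = g₂g₃ in layer k.

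**Step 4: extension across the new layers.**

*Claim.* Let A be a module in (6) or (7). Let u ∈ A^{X′} have defect at most P on the relators and on λ², ρ². If A = V⊗V, assume also that |u(τ)| ≤ P. If u = O(P) on X, then u = O(P) on X′.

In each layer 0, …, k, the values u(g_i) satisfy the relations of Δ up to O(P). As a Δ-module, A is an orthogonal sum of copies of

1, s_λ, s_ρ, U_χ, U_{χχ₀}, U_{χ²} and ε.

The summand ε occurs only for A = V⊗V, and then once. This decomposition is the same for all the layers, and we treat its summands separately. Let (α_j,β_j) be the basis of Λ given by layer j.

*Trivial summands.* Here 2u(g_i) = u(g_i²) = O(P).

*Summands on which Λ acts nontrivially.* By Lemma 5.2, χ² is at distance at least 1/P from 1 on α_j or on β_j. The same follows for χ and χχ₀, and it is clear for χ₀. So on the given summand we may assume ‖(α_j−1)⁻¹‖ ≤ P.

Put e_j = (α_j−1)⁻¹u(α_j) and v = u − δe_j, so that v(α_j) = 0. The relations α_jβ_j = β_jα_j and α_jg₁α_j = g₁ give

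(α_j−1)v(β_j) = O(P),  (α_j−1)v(g₁) = O(P).

Hence u = δe_j + O(P) on the g's of layer j. Comparing adjacent layers on α_j gives e_{j+1} − e_j = O(P). Since e₀ = O(P) and k ≤ P, all the e_j are O(P).

*The summand ε.* Let u_j be the linear form on Λ that agrees with this component of u on α_j and β_j. The transition relations give

**(8)**  u_{j+1} − u_j = O(P) on a_j and b_j, and u_k(τ) = O(P).

By Lemma 5.1, u_j is O(P) on a_j and b_j, and hence on α_j and β_j. In Δ, the element g₁ of layer j+1 is a bounded word in α_j, β_j times the element g₁ of layer j. So u(g₁) changes by O(P) at each step. This bounds u on all the g_i.

Finally, |u(h_i)| grows by O(P) at each twisting step, and the last layer consists of bounded words in layer k. The claim follows.

**Step 5: the new triple is controlled.** Condition (C0) holds already on X.

For (C2), let A = V⊗V_λ and def(u; τ², λ², ρ²) ≤ 1. Then u is O(P) on the words λ², ρ² of layer 0. Apply (7), subtract δa on all of X′, and apply Step 4. This gives [u] ≤ P.

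For (C1), let def(u; τ², λ²) ≤ 1. First take A = V_λ⊗V_λ. Since λ acts trivially, u(λ) = O(1). The relation τ = g₂g₃ in layer k then gives u(ρ²) = O(1). Conclude from (7) and Step 4 as before.

Now take A = V⊗V. Since τ acts trivially, u(τ) = O(1), and again u(ρ²) = O(1). By (6), after subtracting a coboundary, u = c z_t + O(P) on X.

The ε-component of z_t on Λ is κξ′_t, for a fixed constant κ ≠ 0. Hence u₀ = cκξ′_t + O(P). The estimates (8) use only the defect bounds and the bound on u(τ), so they hold here. The first part of Lemma 5.1 gives

|c|·|ξ′_t(τ)| ≤ P|τ|.

By Step 2, |c| ≤ P. Thus u = O(P) on X, and Step 4 gives [u] ≤ P. ∎

## 7. Proof of Theorem A

Let N be large, and let log N ≤ L ≤ N. Choose the slopes one at a time, uniformly among the admissible pairs with p, |q| ≤ N. At each stage there are at least a constant times N² such pairs.

Suppose the current triple is L^C-controlled, by a chain with fewer than n permuting steps. As before, P denotes a power of L with exponent depending only on C and n.

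**Change of coordinates.** The separating disk g₁g₂ of the last layer differs from the disk (1,0) of §2 by m Dehn twists about σ. So the two coordinate systems differ by

(p,q) ↦ ±(p, ±q + 2mp).

Each twist changes the linking number of the two cores by ±1. Hence |m| is the absolute value of the linking number of the cores for the last layer. That number is the Seifert form of ∂H, evaluated on the images of two fixed homology classes under the last homeomorphism of the chain.

Twisting steps act on H₁(∂H) by block triangular matrices whose diagonal blocks are diag(±1,±1). A product of j of them therefore has entries O(j). There are fewer than n permuting steps, so |m| ≤ P.

Thus the change of coordinates distorts lengths and angles by a factor of at most P, and changes k(τ) by O(|m|+1).

**Excluded slopes.** In the coordinates of §2, discard (p,q) if one of the following holds:

1. its angle with ker ζ is less than 1/L;
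2. p + |q| ≤ N/L;
3. some partial quotient of |q|/p exceeds L².

The first two conditions discard O(N²/L) pairs.

For the third, we may assume by symmetry that 0 < q < p ≤ N, ignoring parity. If the large partial quotient follows the convergent q′/p′, then

0 < |p′q − q′p| ≤ N/(L²p′).

For each p′ ≤ N there are at most 2p′ choices of q′, and at most 2N/(L²p′) choices of p′q − q′p. These determine p modulo p′, which leaves at most 2N/p′ pairs (p,q). Summing over p′ gives O(N² log N/L²) = O(N²/L).

**Conclusion.** A continued fraction of height at most N has O(log N) terms. So every remaining slope satisfies, in the basis of the last layer,

k(τ) ≤ P,  angle(τ, ker ζ) ≥ 1/P,  |τ| ≥ N/P.

Proposition 6.1 applies once N exceeds a fixed power of L.

By induction over the n stages, there is C_n ≥ 1 with the following property. If N ≥ L^{C_n}, then all but a proportion O(n/L) of the slope sequences end in controlled triples. Their tunnels satisfy (2), by (1) and Lemma 2.1.

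Take L = N^{1/C_n}, which exceeds log N for large N. Small N are absorbed in the constant. This proves Theorem A with c = 1/C_n. ∎
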